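\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The Cremona involution and 2-formality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C35, 14N20}
\keywords{Hyperplane arrangement, Orlik-Terao algebra, 2-formality}

\begin{abstract}
\noindent The Orlik-Terao ideal $I$ of a hyperplane arrangement is built from the linear relations among the defining forms. In \cite{st}, Schenck and Toh\v aneanu showed that a rank $n$ arrangement of $d$ hyperplanes is 2-formal exactly when the quadrics of $I$ cut out a subvariety of codimension $d-n$ in the torus of $\PP^{d-1}$. We prove this directly from the definitions: inverting the coordinates identifies that subvariety with a nonempty open subset of a linear space. The argument needs no Jacobian, no saturation, and no knowledge that $I$ is prime. We then deduce the versions of the criterion that use tangent spaces and ideal quotients.
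\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}
Let $\A=\{H_1,\ldots,H_d\}$ be a set of distinct hyperplanes through the origin of $\K^n$, with $H_i=V(\alpha_i)$ for a linear form $\alpha_i$. For $\K=\C$, Orlik and Solomon \cite{os} presented the cohomology of the complement as a quotient of an exterior algebra, using only the list of dependent subsets of $\A$. In \cite{ot}, Orlik and Terao defined a commutative counterpart, which also uses the coefficients of the dependencies.

Here $\K$ is any algebraically closed field, and $\A$ has rank $n$, that is, the $\alpha_i$ span the dual of $\K^n$. Put $R=\K[y_1,\ldots,y_d]$, and for $\Lambda\subseteq[d]=\{1,\ldots,d\}$ write $y_\Lambda=\prod_{i\in\Lambda}y_i$. The points of $\PP^{d-1}$ with no zero coordinate form a torus $T\cong(\K^*)^{d-1}$.

\begin{defn}\label{defn:OT}
A \emph{relation} is a linear form $r=\sum c_iy_i$ such that $\sum c_i\alpha_i=0$. For a relation with support $\Lambda=\supp(r)=\{i\mid c_i\ne0\}$, set
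\[
\partial(r)=\sum_{i\in\Lambda}c_i\,y_{\Lambda\setminus\{i\}}.
\]
The \emph{Orlik-Terao ideal} $I\subseteq R$ is generated by all the $\partial(r)$, and $R/I$ is the \emph{Orlik-Terao algebra}. The ideal generated by the quadrics in $I$ is denoted $I_2$.
\end{defn}

Call $r$ a \emph{3-relation} if $|\supp(r)|=3$. The $\alpha_i$ are nonzero and pairwise nonproportional, so a nonzero relation has at least three terms. As $\partial(r)$ is homogeneous of degree $|\supp(r)|-1$, no generator of $I$ has degree less than two, and therefore
\begin{equation}\label{gens}
I_2=\langle\,\partial(r)\mid r\text{ is a 3-relation}\,\rangle .
\end{equation}

\subsection{2-Formality}
The following notion is due to Falk and Randell \cite{fr}.

\begin{defn}
Let $F$ be the vector space of all relations, so that $\dim F=d-n$, and let $F_2\subseteq F$ be the span of the 3-relations. Then $\A$ is \emph{2-formal} if $F_2=F$.
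\end{defn}

Falk and Randell showed that $K(\pi,1)$ arrangements have this property. In \cite{yu}, Yuzvinsky proved the same for free arrangements, and found two arrangements with isomorphic intersection lattices of which only one is 2-formal. The next example indicates how $I_2$ detects the property.

\begin{exm}\label{exm:ten}
Take the ten forms $x_i$ and $x_i+x_j$ $(i<j)$ on $\C^4$, with corresponding variables $y_i$ and $y_{ij}$. Up to scalars, the 3-relations are the six forms $y_i+y_j-y_{ij}$. They are independent and $d-n=6$, so $\A$ is 2-formal. The ideal $I_2$ is generated by the quadrics
\[
y_jy_{ij}+y_iy_{ij}-y_iy_j .
\]
These lie in $\langle y_1,\ldots,y_4\rangle$, so $\codim I_2\le4<d-n$; that this can happen for a 2-formal arrangement was discovered by Le and Mohammadi \cite[\S5]{lm}. On $T$, however, the equations read
\[
\frac1{y_{ij}}=\frac1{y_i}+\frac1{y_j},
\]
and so impose six independent linear conditions on the reciprocals of the coordinates.
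\end{exm}

Our purpose is to show that this last observation already proves the main theorem of Schenck and Toh\v aneanu, stated over $\C$ in \cite[Theorem 2.3]{st}:

\begin{mainthm}
A rank $n$ arrangement of $d$ hyperplanes is 2-formal if and only if $X=V(I_2)\cap T$ has codimension $d-n$ in $T$.
\end{mainthm}

We know of two earlier proofs. Schenck and Toh\v aneanu compute that the Jacobian matrix of $I_2$ has rank $\dim F_2$ at each point of $X$. As noted in \cite[Remark 3.8]{lm}, one must then show that this rank equals $\codim X$, which takes a further argument because $I_2$ need not be radical. Le and Mohammadi supply that argument, and also give a second proof, valid for any set of relations \cite[Corollaries 3.4 and 3.7]{lm}. They use the substitution $y_i\mapsto1/y_i$ to test membership in $\sqrt{I_2}:y_{[d]}$, identify this ideal with the Orlik-Terao ideal of an auxiliary arrangement, and apply the Nullstellensatz. Both of their arguments invoke \cite[Proposition 2.1]{st}, which says that Orlik-Terao ideals are prime and gives their codimension. That proposition is deduced in \cite{st} from Terao's Hilbert series formula \cite{ter} and the Gr\"obner basis of Proudfoot and Speyer \cite{ps}.

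In Section~\ref{sec:two} we apply the inversion to points instead of polynomials, and all of these steps become unnecessary. The only geometric fact used is that a variety isomorphic to a nonempty open subset of $\PP^k$ has dimension $k$.

The ingredients are known. The substitution appears in the proofs of \cite[Proposition 3.6]{st} and \cite[Lemma 3.2]{lm}, the latter being the closest precedent for our argument. Viewing $V(I)$ as the Cremona transform of a linear space is standard \cite{ps,dgt}. The linear space $V(F_2)$ comes from a construction of Yuzvinsky \cite{yu}, called the formalization of $\A$ by Falk \cite{f}, and the formula $\codim X=\dim F_2$ is recorded in \cite[Remark 3.5]{lm}. Our contribution is the direct route to this formula. Section~\ref{sec:three}, which the Theorem does not need, recovers the ideal quotient criterion of \cite{st,lm}. No proof below relies on the papers just cited.

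\section{The quadratic Orlik-Terao ideal on the torus}\label{sec:two}
The \emph{Cremona involution}
\[
\sigma\colon T\longrightarrow T,\qquad (p_1:\cdots:p_d)\longmapsto(1/p_1:\cdots:1/p_d),
\]
is a morphism equal to its own inverse, hence an automorphism of $T$. The linear forms in $F_2$ define a linear subspace $V(F_2)\subseteq\PP^{d-1}$ of codimension $\dim F_2$.

\begin{thm}\label{main}
The map $\sigma$ carries $X=V(I_2)\cap T$ isomorphically onto a nonempty open subset of $V(F_2)$. Consequently $\codim X=\dim F_2$, and $\A$ is 2-formal if and only if $\codim X=d-n$.
\end{thm}

\begin{proof}
For a 3-relation $r=ay_i+by_j+cy_k$ and a point $p\in T$,
\[
\partial(r)(p)=ap_jp_k+bp_ip_k+cp_ip_j
=p_ip_jp_k\Big(\frac a{p_i}+\frac b{p_j}+\frac c{p_k}\Big).
\]
So $\partial(r)$ vanishes at $p$ exactly when $r$ vanishes at $\sigma(p)$, and \eqref{gens} gives
\[
\sigma(X)=V(F_2)\cap T .
\]
This set is open in $V(F_2)$. It is nonempty: since $\K$ is infinite, some $x\in\K^n$ lies on no $H_i$, and then $(\alpha_1(x):\cdots:\alpha_d(x))$ is a point of $T$ at which every relation vanishes. Hence $\codim X=\codim V(F_2)=\dim F_2$. As $F_2\subseteq F$ and $\dim F=d-n$, this number is $d-n$ if and only if $F_2=F$.
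\end{proof}

This completes the proof of the Theorem. The tangent space criterion of \cite{st} follows, as does \cite[Corollary 2.4]{st}.

\begin{cor}\label{tangent}
The variety $X$ is smooth and irreducible. For any $p\in X$, the arrangement $\A$ is 2-formal if and only if the tangent space to $X$ at $p$ has dimension $n-1$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, $X$ is isomorphic to a nonempty open subset of a projective space of dimension $d-1-\dim F_2$.
\end{proof}

\begin{cor}\label{onedirection}
If a homogeneous ideal $J$ of codimension $d-n$ vanishes on $X$, then $\A$ is 2-formal. In particular, this holds if $\codim I_2=d-n$.
\end{cor}

\begin{proof}
From $X\subseteq V(J)$ we get $\dim F=\codim J\le\codim X=\dim F_2$.
\end{proof}

\begin{rmk}
The identity in the proof of Theorem~\ref{main} also shows that $I_2$ defines a reduced subscheme of $T$. Indeed, the automorphism $y_i\mapsto1/y_i$ of $S=\K[y_1^{\pm1},\ldots,y_d^{\pm1}]$ sends $\partial(r)$ to a unit multiple of $r$. It therefore takes $I_2S$ to $F_2S$, a localization of an ideal generated by linear forms, which is radical. So the tangent space in Corollary~\ref{tangent} may be computed from the Jacobian matrix of the quadrics, as is done in \cite{st}.
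\end{rmk}

\section{Ideal quotients}\label{sec:three}
We now turn to \cite[Theorem 2.5 and Equation (1)]{st}; see also \cite[Corollary 3.7]{lm}. Here $I_2$ is compared with $I$ itself, so we will use the fact that $I$ is prime \cite[Theorem 4]{ps}, \cite[Proposition 2.1]{st}. To keep this note self-contained we include a proof. Like the one in \cite{st}, it goes by deletion and restriction, but it works with the leading coefficient of a single polynomial in place of Hilbert series. Restricting to a hyperplane can make two forms proportional, so we state the result for an arbitrary list of nonzero forms. Definition~\ref{defn:OT} applies to such a list without change.

\begin{prop}\label{prime}
Let $\alpha_1,\ldots,\alpha_d$ be nonzero linear forms on $\K^n$, not necessarily spanning or pairwise nonproportional. Then $I$ is the kernel of
\[
\Phi\colon R\longrightarrow\K(x_1,\ldots,x_n),\qquad y_i\longmapsto1/\alpha_i .
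\]
\end{prop}

\begin{proof}
For a relation $r=\sum c_iy_i$ with support $\Lambda$ we have $\Phi(\partial(r))=\Phi(y_\Lambda)\sum c_i\alpha_i=0$, so $I\subseteq\ker\Phi$. We prove the reverse inclusion for all $n$ by induction on $d$, the case $d=0$ being trivial. Let $R'=\K[y_1,\ldots,y_{d-1}]$. By induction $R'\cap\ker\Phi\subseteq I$, so it is enough to show that each $f\in\ker\Phi$ is congruent modulo $I$ to an element of $R'$.

If $\alpha_d=c\alpha_j$ for some $j<d$, then $c\neq0$ and $\partial(y_d-cy_j)=y_j-cy_d\in I$, so we can eliminate $y_d$. Otherwise the restrictions $\beta_1,\ldots,\beta_{d-1}$ of $\alpha_1,\ldots,\alpha_{d-1}$ to $H=V(\alpha_d)$ are all nonzero. Suppose $f=g_my_d^m+\cdots+g_0$, with $g_i\in R'$ and $m\ge1$. Then
\[
0=\alpha_d^m\Phi(f)=\Phi(g_m)+\alpha_d\Phi(g_{m-1})+\cdots+\alpha_d^m\Phi(g_0).
\]
The denominators on the right are products of $\alpha_1,\ldots,\alpha_{d-1}$, so we may restrict to $H$, obtaining $g_m(1/\beta_1,\ldots,1/\beta_{d-1})=0$. By induction, $g_m$ is an $R'$-linear combination of polynomials $\partial(s)$, where each $s$ is a relation among the $\beta_i$.

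For such an $s$, the linear form $s(\alpha_1,\ldots,\alpha_{d-1})$ vanishes on $H$, so it equals $c\alpha_d$ for some $c\in\K$. Thus $r=s-cy_d$ is a relation among the $\alpha_i$, and
\[
y_d\,\partial(s)-c\,y_{\supp(s)}\in I,
\]
because this polynomial is $\partial(r)$ if $c\ne0$, and $y_d\,\partial(r)$ if $c=0$. It follows that $y_dg_m$ is congruent modulo $I$ to an element of $R'$. Hence $f$ is congruent to a polynomial of degree less than $m$ in $y_d$, which again lies in $\ker\Phi$. After at most $m$ such steps we reach $R'$.
\end{proof}

\begin{thm}\label{colon}
For a rank $n$ arrangement $\A$ of $d$ hyperplanes, the following are equivalent:
\begin{enumerate}
\item[(a)] $\A$ is 2-formal;
\item[(b)] $I_2:y_{[d]}=I$;
\item[(c)] $\codim(I_2:y_{[d]})=d-n$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). For every relation $r$,
\[
y_{[d]}\cdot r(1/y_1,\ldots,1/y_d)=y_{[d]\setminus\supp(r)}\,\partial(r).
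\]
The left side is linear in $r$, and the right side lies in $I_2$ when $r$ is a 3-relation. So both sides lie in $I_2$ for every $r\in F_2=F$, and $I\subseteq I_2:y_{[d]}$. Conversely, if $y_{[d]}f\in I_2$, then $\Phi(y_{[d]})\Phi(f)=0$. Thus $\Phi(f)=0$, and $f\in I$ by Proposition~\ref{prime}. This proves (b).

Since the $\alpha_i$ span, Proposition~\ref{prime} shows that $R/I$ is a domain with fraction field $\K(x_1,\ldots,x_n)$. So $\codim I=d-n$, and (b) implies (c).

Finally, $y_{[d]}$ has no zero on $X$, so $I_2:y_{[d]}$ vanishes on $X$. By Corollary~\ref{onedirection}, (c) implies (a).
\end{proof}

\end{document}
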